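# A short proof of the block Toeplitz formula for isomonodromic τ-quotients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ishikawa, Mano and Tsuda proved that the Schlesinger transformation shifting the exponents at infinity by $((L-1)n,-n,\dots,-n)$ multiplies the Jimbo–Miwa–Ueno τ-function by a block Toeplitz determinant. We prove their theorem, for singularities of arbitrary Poincaré rank, directly from the definition of the τ-function. The logarithmic derivatives of the two sides equal the same residue: one by the residue theorem, the other by division with remainder. The proof uses no induction and no earlier result on τ-quotients.

## 1. The theorem

### Holonomic deformations

The setting is that of [JMU] and [IMT]. Let $L\ge 2$, and index rows and columns by $0,\dots,L-1$. Consider an $L\times L$ system

$$Y'=A(x)Y,\qquad {}'=\partial/\partial x, \tag{1}$$

with $A$ rational and with singular points $a_1,\dots,a_N,a_\infty=\infty$ of arbitrary Poincaré ranks $r_\mu\ge0$. As usual, the eigenvalues of the leading coefficient at $a_\mu$ are assumed distinct if $r_\mu\geq 1$, and distinct modulo $\mathbb Z$ if $r_\mu=0$. The leading coefficient at $\infty$ is taken to be diagonal.

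Put $z_\mu=x-a_\mu$ at the finite points and $z_\infty=w=1/x$. At $a_\mu$ there is a formal solution $\Psi_\mu e^{T_\mu}$, where

$$\Psi_\mu\in GL_L(\mathbb C[[z_\mu]]),\qquad T_\mu=T_{\mu,0}\log z_\mu-\sum_{j=1}^{r_\mu}T_{\mu,j}\frac{z_\mu^{-j}}{j},$$

and the $T_{\mu,j}$ are diagonal. At infinity we normalize it by

$$\Psi_\infty=\Phi=(\phi_{ij})=I+O(w).$$

A *holonomic deformation* is a holomorphic family of such systems in which the exponents $T_{\mu,0}$, the Stokes matrices and the connection matrices are constant. Its parameters are $a_1,\dots,a_N$ and the entries of the $T_{\mu,j}$ with $j\ge1$.

Throughout, $t$ is any one of these parameters, and a dot denotes $\partial/\partial t$ at fixed $x$. Thus $\dot\Psi_\mu$ is a power series in $z_\mu$, and $\dot T_\mu$ is a diagonal polynomial in $z_\mu^{-1}$ without constant term. Both statements remain true when $t=a_\mu$.

We use only the deformation equation and the definition of τ.

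* **The deformation equation** [JMU, §3]. The fundamental solution normalized at infinity satisfies $\dot Y=\Omega Y$, where $\Omega$ is rational in $x$ with poles only at the $a_\mu$. In each sector at $a_\mu$, the matrix $Y$ is asymptotic to $\Psi_\mu e^{T_\mu}$ up to a constant right factor. So the Laurent expansion of $\Omega$ at $a_\mu$ is

$$\Omega=\dot\Psi_\mu\Psi_\mu^{-1}+\Psi_\mu\dot T_\mu\Psi_\mu^{-1}. \tag{2}$$

* **The τ-function** [JMU, §5]. It is defined locally, up to a nonzero constant factor, by

$$\partial_t\log\tau=-\sum_{\mu}\operatorname*{Res}_{x=a_\mu}\operatorname{tr}\bigl(\Psi_\mu^{-1}\Psi_\mu'\,\dot T_\mu\bigr)\qquad\text{for all }t. \tag{3}$$

Sums over $\mu$ include $\infty$, and $\operatorname{Res}_{x=\infty}$ is minus the coefficient of $x^{-1}$. In the notation of [IMT], $\Psi_\mu=G^{(\mu)}\hat Y^{(\mu)}$; the factor $G^{(\mu)}$ does not depend on $x$ and cancels in (3).

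### The Schlesinger transformation

Fix $n\ge1$ and let $S=\operatorname{diag}((L-1)n,-n,\dots,-n)$. The Schlesinger transformation shifting the exponents at infinity by $S$ is $Y\mapsto RY$, where $R$ is a matrix polynomial in $x$ such that

$$R\,\Phi=\tilde\Phi\,w^{S},\qquad \tilde\Phi=I+O(w). \tag{4}$$

Since $\operatorname{tr}S=0$, the polynomial $\det R$ equals $1+O(1/x)$. Hence $\det R=1$, and **$R^{-1}$ is a polynomial too**. The matrix $R$ is unique, because for two solutions of (4) the polynomial $R_1R_2^{-1}$ equals $I+O(1/x)$.

The system satisfied by $RY$ therefore has the same singular points as (1). Its formal solutions are given by

$$\tilde\Psi_\mu=R\Psi_\mu,\quad \tilde T_\mu=T_\mu\quad(\mu\neq\infty),\qquad\quad \tilde\Psi_\infty=R\,\Phi\,x^{S},\quad \tilde T_\infty=T_\infty+S\log w. \tag{5}$$

Left multiplication does not change Stokes or connection matrices, so the new family is again a holonomic deformation. Let $\tau_n$ be its τ-function, and let $\tau_0$ be that of (1).

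### Statement

Write

$$f_i=\frac{\phi_{i0}}{\phi_{00}}=\sum_k b^i_kw^k\qquad(b^i_k=0\text{ for }k<0),$$

and define the block Toeplitz determinant

$$D_n=\det\bigl(B^1\ \cdots\ B^{L-1}\bigr),\qquad B^i=\bigl(b^i_{n+\alpha-\beta}\bigr)_{1\le\alpha\le(L-1)n,\ 1\le\beta\le n}.$$

**Theorem.** *The Schlesinger transformation (4) exists exactly where $D_n\ne0$. There,*

$$\frac{\tau_n}{\tau_0}=\mathrm{const}\cdot D_n,$$

*with a nonzero constant independent of the deformation parameters.*

The formula is the main theorem of [IMT] (Theorem 6.2), where $D_n\neq0$ is a standing assumption.

## 2. Earlier proofs and what is new

Jimbo and Miwa [JM, Theorem 4.1] expressed the τ-quotient of an arbitrary Schlesinger transformation as the determinant of a *characteristic matrix*. Their proof is inductive.

Bertola and Cafasso [BC, Theorem 2.2 and Appendix B] gave a non-inductive proof, valid for general Riemann–Hilbert problems. They introduce two auxiliary spaces of Cauchy transforms, construct bases and coordinate formulas for them, and realize the characteristic matrix as a map between these spaces. To obtain the theorem above from [JM] or [BC], one needs the general result and must then convert its determinant into $D_n$.

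The Toeplitz formula was proved by Mano [Ma] for second-order Fuchsian equations, and in general by Ishikawa, Mano and Tsuda [IMT], building on [MT]. The proof in [IMT] has four parts:

1. It constructs $R$ from Hermite's two approximation problems and Mahler's duality.
2. It obtains the case $n=1$ from the Jimbo–Miwa theorem.
3. It expresses the remainders of the approximation through bordered determinants $E_n^{i,j}$.
4. It passes from $n$ to $n+1$ by the Sylvester-type identity $D_{n+1}D_n^{L-2}=\det(E_n^{i,j})$, which is derived from Plücker relations for Pfaffians.

Quoting Sylvester's classical identity shortens the last part, but leaves the other three.

**What is new here is the proof.** We regard $D_n$ as the determinant of multiplication by the first column of $\Phi$, a map between two fixed spaces with monomial bases. Division with remainder inverts this map, and the trace in Jacobi's formula $\partial_t\log\det M=\operatorname{tr}(M^{-1}\dot M)$ can then be read off.

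This removes the Jimbo–Miwa theorem (even for elementary transformations), the characteristic matrix, Mahler's duality, the bordered determinants, Sylvester's identity and the induction. In particular, the intermediate transformations with indices $1,\dots,n-1$ need not exist.

Two ideas are borrowed, and both are proved below in the form needed. Step 1 is the standard residue computation for a gauge transformation; Bertola [B, §2] gives it for the Malgrange form. Inverting a Toeplitz-type operator by a factorization and inserting the inverse into Jacobi's formula goes back to Widom [W]; see also [CGL, Theorem 2.3] and [BC, Appendix B]. Formula (8) is a formal, finite-dimensional analogue of those inverses.

## 3. Proof

In Steps 1–4 we assume that $R$ exists. Put

$$X=\dot\Phi\,\Phi^{-1}=O(w),\qquad H=R^{-1}R'.$$

The matrix $H$ is a polynomial in $x$. We show that

$$\partial_t\log\frac{\tau_n}{\tau_0}\;=\;\operatorname*{Res}_{x=\infty}\operatorname{tr}(XH)\;=\;\partial_t\log D_n. \tag{6}$$

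Since $t$ is an arbitrary deformation parameter, this proves the formula.

### Step 1. The τ-quotient

By (5), both systems have the same $\dot T_\mu$, and at a finite point

$$\tilde\Psi_\mu^{-1}\tilde\Psi_\mu'=\Psi_\mu^{-1}\Psi_\mu'+\Psi_\mu^{-1}H\Psi_\mu .$$

At infinity the right side is conjugated by $x^{S}$, and $S/x$ is added. Neither change affects (3), because $\dot T_\infty$ commutes with $x^S$ and $\dot T_\infty/x$ is a polynomial in $x$. So (3) and then (2) give

$$
\begin{aligned}
\partial_t\log\frac{\tau_n}{\tau_0}
&=-\sum_\mu\operatorname*{Res}_{x=a_\mu}\operatorname{tr}\bigl(\Psi_\mu\dot T_\mu\Psi_\mu^{-1}H\bigr)\\
&=\sum_\mu\operatorname*{Res}_{x=a_\mu}\operatorname{tr}\bigl(\dot\Psi_\mu\Psi_\mu^{-1}H\bigr)-\sum_\mu\operatorname*{Res}_{x=a_\mu}\operatorname{tr}(\Omega H).
\end{aligned}
$$

The last sum is the sum of all residues of a rational function, so it is zero. At a finite point, $\dot\Psi_\mu\Psi_\mu^{-1}H$ is a power series and has no residue. The remaining term, $\mu=\infty$, gives the first equality in (6).

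### Step 2. The determinant as a linear map

Let $V$ be the space of row vectors of $L$ polynomials in $w$ of degree less than $n$. It has the basis $w^ke_i$ ($0\le i<L$, $0\le k<n$), ordered first by $i$ and then by $k$, where the $e_i$ are the standard row vectors. Let $W=\mathbb C[[w]]/(w^{Ln})$, with basis $1,w,\dots,w^{Ln-1}$. We write $\equiv$ for congruence modulo $w^{Ln}$.

Let $\phi$ be the first column of $\Phi$, and define

$$M:V\to W,\qquad M(p)=p\,\phi .$$

Then **$\det M=D_n$**. Indeed, multiplication by $\phi_{00}=1+O(w)$ is unitriangular on $W$, so we may replace $\phi$ by $(f_0,\dots,f_{L-1})^{\mathsf T}$ without changing the determinant. The entry in row $r$ and column $(i,k)$ is then $b^i_{r-k}$. Since $f_0=1$, the matrix is

$$\begin{pmatrix}I_n&*\\0&B^1\ \cdots\ B^{L-1}\end{pmatrix}.$$

### Step 3. Division with remainder

Put $Q=w^nR$. By (4),

$$Q\,\Phi=\tilde\Phi\,\operatorname{diag}(w^{Ln},1,\dots,1). \tag{7}$$

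So $Q$ contains no negative powers of $w$, and $Q\phi\equiv0$. Since $R$ is a polynomial in $1/w$, we have $Q=Q_0+Q_1w+\dots+Q_nw^n$.

For a formal Laurent series in $w$, let $[\,\cdot\,]_-$ be the part with negative powers and $[\,\cdot\,]_+$ the rest. For a row vector $v$ of power series, define its remainder on division by $Q$ to be

$$\rho(v)=[vQ^{-1}]_-\,Q=v-[vQ^{-1}]_+\,Q. \tag{8}$$

The first expression contains only powers of $w$ below $w^n$, and the second only nonnegative powers. Hence $\rho(v)\in V$. The second expression and $Q\phi\equiv0$ give

$$M(\rho(v))\equiv v\,\phi. \tag{9}$$

Every power series has the form $v\phi$, because $\phi_{00}$ is invertible. So $M$ is onto, and $D_n\ne0$.

### Step 4. The trace

Since $\dot\phi=X\phi$, we have $\dot M(p)=pX\phi$. By (9),

$$M^{-1}\dot M(p)=\rho(pX)=[pZ]_-\,Q,\qquad\text{where } Z=XQ^{-1}=\sum_jZ_jw^j.$$

The diagonal entry of this operator at $w^ke_i$ is the $(i,i)$ entry of the coefficient of $w^k$ in $[w^kZ]_-Q$. As $[w^kZ]_-=\sum_{j>k}Z_{-j}w^{k-j}$, that coefficient is $\sum_{j=k+1}^nZ_{-j}Q_j$. Jacobi's formula now gives

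$$\partial_t\log D_n=\sum_{k=0}^{n-1}\sum_{j=k+1}^{n}\operatorname{tr}(Z_{-j}Q_j)=\sum_{j=1}^nj\operatorname{tr}(Z_{-j}Q_j)=\operatorname*{Res}_{w=0}\operatorname{tr}\bigl(XQ^{-1}\partial_wQ\bigr).$$

Finally, $Q^{-1}\partial_wQ=(n/w)I-x^2H$. The first term contributes nothing, because $X=O(w)$. The second contributes minus the coefficient of $x^{-1}$ in $\operatorname{tr}(XH)$, which is $\operatorname{Res}_{x=\infty}\operatorname{tr}(XH)$. This proves (6), and with it the formula.

### Existence of the transformation

Step 3 showed that $D_n\neq0$ is necessary. Conversely, suppose $D_n\ne0$. Then $M$ is bijective by Step 2, which did not use $R$.

Let $E=\operatorname{diag}(0,1,\dots,1)$, so that $E\phi=O(w)$. Solving row by row, we find a matrix $P$ with rows in $V$ such that

$$P\phi\equiv w^{Ln-1}e_0^{\mathsf T}-w^{-1}E\phi .$$

Put $Q=E+wP$, a polynomial of degree at most $n$. The first column of $Q\Phi$ is $w^{Ln}(e_0^{\mathsf T}+O(w))$. For $j\ge1$, column $j$ is $e_j^{\mathsf T}+O(w)$. Thus (7) holds, and the polynomial $R=x^nQ(1/x)$ satisfies (4). It depends holomorphically on the parameters, because $M^{-1}$ does. ∎

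## 4. Other shifts at infinity

The same proof gives a determinant with Toeplitz blocks for every shift at infinity. This is another form of the Jimbo–Miwa determinant for these shifts, and it is not needed for the theorem.

Let $S=\operatorname{diag}(s_0,\dots,s_{L-1})$ have integer entries and trace zero. Choose $n\ge1$ such that all $m_j=n+s_j$ are nonnegative. Form the $Ln\times Ln$ matrix whose entry in row $(j,r)$, $0\le r<m_j$, and column $(i,k)$, $0\le k<n$, is the coefficient of $w^{r-k}$ in $\phi_{ij}$. Let $\Delta$ be its determinant.

**Proposition.** *For this $S$, the transformation (4) exists exactly where $\Delta\ne0$, and it multiplies the τ-function by $\mathrm{const}\cdot\Delta$.*

*Proof.* Put $\Lambda=\operatorname{diag}(w^{m_0},\dots,w^{m_{L-1}})$, and let $\equiv$ now denote congruence of row vectors modulo $\mathbb C[[w]]^L\Lambda$. Take

$$W=\mathbb C[[w]]^L/\,\mathbb C[[w]]^L\Lambda,\qquad M(p)=p\,\Phi .$$

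In the monomial bases, $\det M=\Delta$.

Step 1 is unchanged. Equation (7) becomes $Q\Phi=\tilde\Phi\Lambda$, so every row of $Q\Phi$ is $\equiv0$. Steps 3 and 4 therefore hold with $\Phi$ in place of $\phi$; surjectivity of $M$ now follows from the invertibility of $\Phi$.

Conversely, if $\Delta\ne0$, solve $P\Phi\equiv w^{-1}(\Lambda-\Lambda(0)\Phi)$ with the rows of $P$ in $V$. Then $Q=\Lambda(0)+wP$ satisfies $Q\Phi=(I+O(w))\Lambda$, so $R=x^nQ(1/x)$ satisfies (4). ∎
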